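\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cons}[thm]{Construction}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bl}[1]{\langle #1\rangle}

\begin{document}
\title{A short construction of optimal multiply constant-weight codes with weight four and distance six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wei, Shangguan and Ge showed that $T(2,n_1;2,n_2;6)=\lfloor n_2(n_1-1)/4\rfloor$ for odd lengths $n_1\le n_2\le 2n_1-1$, apart from $(n_1,n_2)=(5,7)$ and sixteen undecided values of $n_1$. Their proof is recursive and starts from more than 150 explicit designs. We give a shorter proof without recursion. A single gluing step joins a Howell design to an auxiliary packing, and two such packings for a given $n_1$ cover the whole range of $n_2$. The auxiliary packings come from skew Room frames. The proof also settles the sixteen undecided values.
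\end{abstract}

\section{Introduction}
A physically unclonable function identifies a device through small variations in its manufacture. Multiply constant-weight codes (MCWCs), whose coordinates are divided into parts of prescribed weights, were proposed to make the responses of such functions more reliable \cite{Loop}.

Chee {\sl et al.} \cite{CKZZ}, building on Bailey and Burgess \cite{BB}, found the largest size of an MCWC of total weight at most four in all but one class. That class has two parts of weight two, distance six, and odd lengths $n_1\le n_2\le2n_1-1$. Wang {\sl et al.} \cite[Section VI]{WWSG} settled it outside sixteen values of $n_1$, and theirs is the only proof we know. They apply weighting and hole-filling constructions to pairwise balanced and group divisible designs. Each small $n_1$ needs a separate ingredient for every $n_2$, and more than 150 designs are listed.

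Here we reprove that theorem. Our contributions are the following.
\begin{itemize}
\item We remove $n_2$ from the problem. One \emph{hooked packing} can be glued to Howell designs of all available sizes, and so gives optimal codes for an interval of odd values of $n_2$.
\item We build the two hooked packings needed for each $n_1$ directly from classical designs. The small orders take a few short constructions and fifteen listed designs, all of which can be checked by hand.
\item We obtain the formula with no undecided values.
\end{itemize}

The proof quotes three classical existence theorems, for Howell designs, orthogonal Latin squares and skew Room frames. These are substantial results and we do not reprove them. All three predate the problem, and none concerns codes with two odd lengths. No result of \cite{WWSG} is assumed, although we reproduce two small codes from it.

Several ideas are borrowed. Howell designs were used for the other parities in \cite{BB}, and packings that leave nothing uncovered were studied by Lindner and Rosa \cite{LR}. Combining a skew Room square, its transpose and two orthogonal Latin squares goes back to the doubling construction of Wallis \cite{Wallis}. Part (2) of Construction~\ref{glue} is a variant of the prolongation of Latin squares.

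Section II fixes the notation and states the quoted theorems. Section III introduces and constructs hooked packings. Section IV proves the main theorem, and Section V concludes.

\section{Definitions and Notations}

\subsection{Codes and Packings}
An MCWC$(2,v;2,s;6)$ is a binary code of minimum distance at least six whose coordinates form two parts, of sizes $v$ and $s$, with every codeword having weight two in each part. Its largest possible size is $T(2,v;2,s;6)$.

We call the coordinates of the first part \emph{rows} and those of the second part \emph{columns}. Both are \emph{points}. The support of a codeword is a \emph{block} $\bl{x,y;i,j}$, with rows $x,y$ and columns $i,j$. A row and a column are different points even when they carry the same label. The code is then a \emph{$(v,s)$-packing}: a set of blocks any two of which share at most one point. A row together with a column is a \emph{cell}, and a cell is \emph{open} if no block contains it. To \emph{transpose} a packing is to exchange the roles of rows and columns.

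For odd $v$, a column lies in at most $(v-1)/2$ blocks. This gives the Johnson-type bound
\begin{equation}\label{bound}
T(2,v;2,s;6)\le\left\lfloor \frac{s(v-1)}4\right\rfloor .
\end{equation}
A packing with this many blocks is \emph{tight}.

\subsection{Design Theory}
A \emph{Howell design} H$(n,2k)$ is a $(2n,2k)$-packing with no open cell whose rows are split into $n$-sets $R$ and $C$, each block having one row in each. It has $nk$ blocks. Writing $\{i,j\}$ in position $(r,c)$ for every block $\bl{r,c;i,j}$ gives the customary $n\times n$ array.

\begin{thm}[\cite{Hodd,Heven}]\label{howell}
An H$(n,2k)$ exists whenever $n+1\le 2k\le 2n$ and $(n,2k)\notin\{(2,4),(3,4),(5,6),(5,8)\}$.
\end{thm}

A \emph{transversal design} TD$(4,n)$ has four disjoint groups of $n$ points and $n^2$ blocks. Each block meets each group once, and any two points from different groups lie in exactly one block. We regard two groups as rows and two as columns. The quadruples $(x,y,x+y,x-y)$ over $\bbZ_3$ form a TD$(4,3)$. A self-orthogonal Latin square and its transpose form a TD$(4,n)$ in which the diagonal positions give disjoint blocks. Hence we have the following.

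\begin{thm}[\cite{BCH}]\label{td}
For $n\notin\{2,3,6\}$ there is a TD$(4,n)$ with $n$ pairwise disjoint blocks.
\end{thm}

Let $X$ be partitioned into $u$ \emph{holes} of size $t$. A \emph{skew Room frame} of type $t^u$ is an $X\times X$ array, each position empty or holding a pair from $X$, such that:
\begin{enumerate}
\item the pairs that occur are those meeting two holes, and each occurs once;
\item for $x$ in a hole $H$, the pairs in the positions $(x,\cdot)$ partition $X\setminus H$, and so do those in the positions $(\cdot,x)$;
\item position $(x,y)$ is empty if $x,y$ lie in one hole, and otherwise exactly one of $(x,y)$, $(y,x)$ is filled.
\end{enumerate}
By \emph{side $m$} we always mean type $1^m$ if $m$ is odd and type $2^{m/2}$ if $m$ is even.

\begin{thm}[\cite{Skew1,Skew2,CZ}; see {\cite[Theorem 1.4]{Frame}}]\label{skew}
A skew Room frame of side $m$ exists for every $m\ge7$ with $m\ne8$.
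\end{thm}

\section{Hooked Packings}

\subsection{The Gluing Construction}
A Howell design uses no pair inside $R$ or inside $C$. We spend those pairs, and one more row, on a second packing with its own columns.

Let $N$ be even, let $|R|=|C|=n$, and let $M$ be a perfect matching between $R$ and $C$. A \emph{hooked packing} HP$(n,N)$ has rows $R\cup C\cup\{\infty\}$ and $N$ columns. It consists of $\lfloor n(N-1)/2\rfloor$ blocks and $n$ triples $\bl{\infty,h;z}$, called \emph{hooks}, where $z$ is a column and $h\in R\cup C$ is the \emph{head}. We require that:
\begin{enumerate}
\item any two of these blocks and hooks share at most one point;
\item each edge of $M$ contains exactly one head;
\item every pair from $R\times C$ that lies in a block is an edge of $M$.
\end{enumerate}
It is \emph{pure} if no block meets both $R$ and $C$.

\begin{cons}\label{glue}
Suppose that an HP$(n,N)$ exists.
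\begin{enumerate}
\item[(1)] If an H$(n,2k)$ exists, then there is a tight $(2n+1,N+2k-1)$-packing.
\item[(2)] If the HP$(n,N)$ is pure and $n\notin\{2,3,6\}$, then there is a tight $(2n+1,N+2n+1)$-packing.
\end{enumerate}
\end{cons}

\begin{IEEEproof}
For $e\in M$, let $\bl{\infty,h_e;z_e}$ be the hook with $h_e\in e$.

(1) Place the Howell design on $R\cup C$ with new columns, and pick one of these columns, $\omega$. The blocks through $\omega$ match $R$ with $C$. After relabelling $C$ in the Howell design, they are $\bl{e;\omega,j_e}$ for $e\in M$, with distinct $j_e$. Delete $\omega$ and make the replacements
\[
\bl{e;\omega,j_e}\ \longrightarrow\ \bl{\infty,h_e;z_e,j_e}\qquad(e\in M).
\]
Then add the blocks of the hooked packing. No remaining Howell block contains an edge of $M$, so it meets each added block at most once. A replacement meets an added block only inside its hook, and meets a Howell block only inside the block it replaced. Two replacements share only $\infty$. We therefore have a packing. Its size is $\lfloor n(N-1)/2\rfloor+nk=\lfloor n(N+2k-1)/2\rfloor$, so it is tight.

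(2) Place the TD$(4,n)$ of Theorem~\ref{td} on $R\cup C$ with new columns, labelled so that its disjoint blocks are $\bl{e;i_e,j_e}$ for $e\in M$. With one further column $\omega$, make the replacements
\[
\bl{e;i_e,j_e}\ \longrightarrow\ \bl{e;i_e,\omega},\ \bl{\infty,h_e;z_e,j_e}\qquad(e\in M),
\]
and add the blocks of the hooked packing. The two replacements of one block share only $h_e$, and replacements of different blocks share at most $\omega$ or $\infty$. By purity no added block contains a pair from $R\times C$, and the other intersections are as in (1). The size is $\lfloor n(N-1)/2\rfloor+n^2+n=\lfloor n(N+2n+1)/2\rfloor$.
\end{IEEEproof}

For $v=2n+1$ we must reach all odd $s$ from $2n+1$ to $4n+1$, and one hooked packing covers about half of them. We construct one with $N$ close to $2n$ and one with $N$ close to $n$.

\subsection{Hooked Packings with Many Columns}
Partition an $m$-set $X$ into holes of size $t$, where $t=1$ for odd $m$ and $t=2$ for even $m$. Let $X'$ be a copy of $X$, and say that $x$ and $x'$ lie \emph{over} the hole containing $x$. A \emph{double frame of side $m$} is a packing, with rows and columns each labelled by $X\cup X'$, such that:
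\begin{enumerate}
\item the four points of a block lie over four different holes;
\item a cell is open only if its row and column lie over the same hole;
\item the columns of a block lie both in $X$ or both in $X'$.
\end{enumerate}
Counting cells shows that it has $m(m-t)$ blocks.

\begin{lem}\label{double}
A double frame of side $m$ exists for every $m\ge5$ with $m\notin\{6,8\}$. For $m\ne5$ it can be chosen so that every block has one row in $X$ and one in $X'$.
\end{lem}

\begin{IEEEproof}
For $m\ne5$, take a skew Room frame of side $m$. Whenever position $(x,y)$ holds $\{p,q\}$, take the blocks $\bl{x,y';p,q}$ and $\bl{y,x';p',q'}$. The three properties of the frame show in turn that no pair of columns is repeated, that the required cells are covered exactly once, and that no pair of rows is repeated. For $m=5$, develop $\bl{1,4;2,3}$, $\bl{1',4';2',3'}$, $\bl{2,3;1',4'}$ and $\bl{2',3';1,4}$ modulo $5$.
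\end{IEEEproof}

\begin{lem}\label{many}
There is a pure HP$(n,2n)$ for odd $n\ge5$, and an HP$(n,2n+2)$ for even $n\ge10$.
\end{lem}

\begin{IEEEproof}
Transpose a double frame of side $n$ and put $R=X$, $C=X'$. No block meets both $R$ and $C$, and all pairs of points over a common hole are unused.

Let $n$ be odd. Set aside one $z\in X$ and split the rest of $X$ into pairs. For each pair $\{x,y\}$, add the block $\bl{\infty,x;x,x'}$ and the hooks $\bl{\infty,y;y}$, $\bl{\infty,y';y'}$, and put $\{x,y'\}$, $\{y,x'\}$ in $M$. Finally add the hook $\bl{\infty,z;z}$ and put $\{z,z'\}$ in $M$. There are $n(n-1)+(n-1)/2=\lfloor n(2n-1)/2\rfloor$ blocks.

Let $n$ be even. Take $M=\{\{x,x'\}:x\in X\}$ and two new columns $\alpha,\beta$. For each hole $\{x,y\}$, call the four columns over it $a,b,c,d$. Add the blocks
\[
\bl{x,y;a,\alpha},\quad\bl{x',y';b,\alpha},\quad\bl{x,x';c,\beta},\quad\bl{y,y';d,\beta},\quad\bl{\infty,y';a,c}
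\]
and the hooks $\bl{\infty,y;b}$, $\bl{\infty,x;d}$. There are $n(n-2)+5n/2=n(2n+1)/2$ blocks.
\end{IEEEproof}

\subsection{Hooked Packings with Few Columns}
When $N$ is close to $n$, a transposed Howell design will supply the blocks on $C$. The blocks on $R$ must avoid its pairs of columns, which leads to the next definition.

Let $m=\lceil n/2\rceil$. A \emph{prism packing of order $n$} is an $(n,2m)$-packing, with columns split into $m$-sets $A$ and $B$, such that:
\begin{enumerate}
\item each column has exactly one open cell if $n$ is odd, and exactly two if $n$ is even;
\item each row has at most two open cells;
\item the pairs from $A\times B$ that lie in blocks form a matching, which is empty if $n$ is even.
\end{enumerate}
Suppose that one row and its blocks are deleted from a $(2m,2m)$-packing with no open cell. Every column loses exactly one block and every other row loses at most one. The result therefore satisfies 1) and 2) with $n=2m-1$.

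\begin{lem}\label{prism2hook}
If $n\ge5$ and a prism packing of order $n$ exists, then so does a pure HP$(n,2\lceil n/2\rceil)$.
\end{lem}

\begin{IEEEproof}
Let $R$ be the row set of the prism packing. As $m\ge3$, an H$(m,2m)$ exists. Transpose it so that it has new rows and each block has one column in $A$ and one in $B$. If $n$ is odd, pick one of its rows. The blocks through that row match $A$ with $B$. Relabel $B$ in the Howell design so that this matching contains the matching in 3), and delete the row and its blocks. In either case, let $C$ be the set of $n$ rows that remain.

The two packings share no row and use no common pair of columns, so their union is a packing. No block meets both $R$ and $C$. Every column has two open cells, so there are $m(n-1)=\lfloor n(2m-1)/2\rfloor$ blocks.

Every row has zero or two open cells, since the number of columns is even. Viewed as edges between rows and columns, the open cells thus form disjoint even cycles through all the columns. Take alternate edges on each cycle. This gives $2m$ open cells in distinct rows and columns, and it uses every row that has an open cell.

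For even $n$ these rows are exactly those of $R$. For odd $n$ there are $m$ of them in $R$ and $m$ in $C$, and we discard one cell with its row in $C$. Turn each of the $n$ chosen cells $(h,z)$ into a hook $\bl{\infty,h;z}$. There are as many heads in $R$ as non-heads in $C$, and conversely. So $M$ can be chosen to match heads with non-heads.
\end{IEEEproof}

\begin{lem}\label{prism}
A prism packing of order $n$ exists for every $n\ge5$ with $n\ne8$.
\end{lem}

\begin{IEEEproof}
For $n=5,7$, delete a row and its blocks from a TD$(4,3)$ or a TD$(4,4)$. The pairs of columns still in use form $K_{3,3}$ or $K_{4,4}$ minus a perfect matching, that is, a hexagon or a cube. Take $A$ to be three consecutive vertices of the hexagon, or a face of the cube. The orders $6,11,12,15,16,19,23,31$ are in Lemma~\ref{smallprism}. For all other orders, Lemma~\ref{double} provides the double frame used below.

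\emph{Case 1: $n\not\equiv3\pmod4$.} Take a double frame of side $m=\lceil n/2\rceil$, with $A=X$ and $B=X'$. If $n\equiv2\pmod4$, it is already a prism packing. If $n\equiv1\pmod4$, add the blocks $\bl{x,x';x,x'}$ for $x\in X$, which leaves no open cell, and delete a row and its blocks. If $n\equiv0\pmod4$, add $\bl{x,y;x,y}$ and $\bl{x',y';x',y'}$ for each hole $\{x,y\}$.

\emph{Case 2: $n=4q-1$, with $q\ge7$ and $q\ne8$.} Let $|X|=q$. The rows are three copies $X_1,X_2,X_3$ of $X$ and a set $Y$ of size $q-1$. We first define the blocks on $A=X\cup X'$.
\begin{itemize}
\item Take a double frame of side $q$ on the rows $X_1\cup X_2$, each block having one row in $X_1$ and one in $X_2$.
\item Take a TD$(4,q)$ with groups $X_3$, $Y\cup\{\omega\}$, $X$, $X'$, labelled so that the blocks through $\omega$ are $\bl{x_3,\omega;x,x'}$. Delete $\omega$ and these blocks.
\item For each hole $\{x\}$, add $\bl{x_1,x_3;x,x'}$. For each hole $\{x,y\}$, taken in one fixed order, add
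\[
\bl{x_1,x_3;x,x'},\quad\bl{x_1,y_3;y,y'},\quad\bl{y_1,x_2;x,y},\quad\bl{y_1,y_2;x',y'}.
\]
\end{itemize}
The frame uses only pairs of columns inside $X$ or inside $X'$ that lie over different holes. What remains of the TD uses only pairs $\{x,y'\}$ with $x\ne y$, and leaves the cells $(x_3,x)$, $(x_3,x')$ open. It follows that these blocks form a packing. Each column has one open cell, each row of $X_2$ has two, and the other rows have none.

On a second set $B$ of $2q$ columns, take a copy of this packing with the subscripts $2$ and $3$ exchanged. The pairs of rows used on $A$ are of three kinds: pairs from $X_1\times X_2$ over different holes, pairs from $X_3\times Y$, and the pairs $x_1x_3$, $x_1y_3$, $y_1x_2$, $y_1y_2$ above. The exchange sends each of these to a pair not used on $A$, so the union is a packing. Its open cells lie in the rows of $X_2\cup X_3$, two in each, and no block meets both $A$ and $B$.
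\end{IEEEproof}

Lemmas~\ref{prism2hook} and~\ref{prism}, with the HP$(8,8)$ of Lemma~\ref{smallhook}, give the second family.

\begin{cor}\label{few}
A pure HP$(n,2\lceil n/2\rceil)$ exists for every $n\ge5$.
\end{cor}

\section{The Value of $T(2,n_1;2,n_2;6)$}
We begin with the parameters that will not be obtained by gluing.

\begin{lem}\label{direct}
A tight $(v,s)$-packing exists when $(v,s)$ is one of
\begin{gather*}
(1,1),\ (3,3),\ (3,5),\ (5,5),\ (5,9),\ (7,7),\ (7,9),\ (7,11),\ (7,13),\\
(9,9),\ (11,11),\ (11,13),\ (13,25).
\end{gather*}
\end{lem}

\begin{IEEEproof}
A word such as $01ab$ abbreviates $\bl{0,1;a,b}$. For $v\le3$, take zero, one or both of the blocks $01ab$, $12cd$.

For $v=5$, join two pairs of rows when they are disjoint. This is the Petersen graph, which has cycles of lengths $5$, $6$ and $9$. A cycle $(P_i)_{i\in\bbZ_s}$ gives a packing with the $s$ blocks $\bl{P_i;i,i+1}$.

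For $(7,7)$ and $(7,11)$ we reproduce the codes of \cite[Table I]{WWSG}:
\[
\begin{array}{ll}
(7,7): & 01ab,\ 02cd,\ 03ef,\ 12eg,\ 14cf,\ 25af,\ 34ad,\ 35bc,\ 46be,\ 56dg;\\
(7,11): & 01ab,\ 02cd,\ 03ek,\ 04gh,\ 05ij,\ 13ch,\ 14df,\ 15eg,\\
 & 16ik,\ 23ai,\ 24bj,\ 25fh,\ 35bd,\ 36gj,\ 45ak,\ 46ce.
\end{array}
\]

Next, develop $\bl{3,5;0,1}$ modulo $v=7$, and develop $\bl{6,8;0,4}$, $\bl{5,9;0,2}$ modulo $v=9$ or $11$. This settles $(9,9)$. For $v=7,11$, no two rows of a block differ by $\pm1$, and every cell $(x,z)$ with $x-z\in\{0,\pm1\}$ is open. To obtain $(7,9)$ and $(11,13)$, take new columns $\alpha_0,\alpha_1$ and add $\bl{x,x+1;x,\alpha_{x\bmod2}}$ for $0\le x\le v-2$. For $v=11$ the column difference $1$ is unused too, and adding instead $\bl{x,x+1;x,x+1}$ for $x=0,2,4,6,8$ gives $(11,11)$.

It remains to treat $(p,2p-1)$ for $p=7,13$. Label the rows, and $p$ of the columns, by $\bbZ_p$. For each nonzero $d$ up to sign, the pairs $\{z-d,z+d\}$ form a $p$-cycle $\Gamma_d$. Call $z$ the centre of such an edge. Put $D=\{1\}$ for $p=7$ and $D=\{1,3,4\}$ for $p=13$, so that the cycles $\Gamma_d,\Gamma_{2d}$ with $d\in D$ are all different. For $d\in D$, remove the edge with centre $0$ from $\Gamma_d$ and the edge with centre $d$ from $\Gamma_{2d}$. For $p=7$, also remove any one edge from $\Gamma_3$.

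Colour each resulting path alternately with two new columns of its own. An edge $e$ with centre $z$ and colour $\alpha$ gives the block $\bl{e;z,\alpha}$. The removed edges make room for the further blocks $\bl{-d,d;0,d}$, $d\in D$. The total $(p-1)^2/2+|D|$ is $19$ for $p=7$ and $75$ for $p=13$, as required.
\end{IEEEproof}

The exceptional value is known (see \cite{WWSG}), and has a short proof.

\begin{lem}\label{exception}
$T(2,5;2,7;6)=6$.
\end{lem}

\begin{IEEEproof}
A $6$-cycle of the Petersen graph gives six blocks, and (\ref{bound}) allows at most seven. Suppose that there are seven. Each column then lies in exactly two blocks. So each block shares a column with exactly two others, whose pairs of rows are disjoint from its own.

A row lies in at most three blocks. Hence the three unused pairs of rows cover all five rows, and we may take them to be $12$, $23$, $45$. Each of $13$, $14$, $34$ is then disjoint from exactly two used pairs, one of which is $25$. The block on $25$ thus shares a column with three others, a contradiction.
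\end{IEEEproof}

We can now prove the main theorem.

\begin{thm}\label{main}
For all odd integers $n_1,n_2$ with $0<n_1\le n_2\le2n_1-1$,
\[
T(2,n_1;2,n_2;6)=\left\lfloor\frac{n_2(n_1-1)}4\right\rfloor,
\]
with the single exception $T(2,5;2,7;6)=6$.
\end{thm}

\begin{IEEEproof}
Write $n_1=2n+1$. Lemmas~\ref{direct} and~\ref{exception} cover $n\le3$. For $n\ge4$, by (\ref{bound}), we need a tight $(2n+1,s)$-packing for every odd $s\in[2n+1,4n+1]$.

Let $n\ne5$. By Theorem~\ref{howell} and Construction~\ref{glue}, an HP$(n,N)$ gives every odd $s\in[N+n,N+2n-1]$. It also gives $s=N+2n+1$ if it is pure and $n\ne6$. For $n=5$, a pure HP$(5,N)$ gives $s=N+9$ and $s=N+11$. We apply this to the hooked packings of Corollary~\ref{few}, Lemma~\ref{many} and Lemma~\ref{smallhook}, as in the following table.
\[
\begin{array}{l|cc|cc|c}
n & N & \text{odd } s & N & \text{odd } s & \text{Lemma~\ref{direct}}\\ \hline
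\text{odd},\ \ge7 & n+1 & [2n+1,3n+2] & 2n & [3n,4n+1] & \\
\text{even},\ \ge10 & n & [2n+1,3n+1] & 2n+2 & [3n+3,4n+1] & \\
8 & 8 & [17,25] & 16 & [25,33] & \\
6 & 6 & [13,17] & 12 & [19,23] & 25\\
5 & 6 & 15,\ 17 & 10 & 19,\ 21 & 11,\ 13\\
4 & 6 & 11,\ 13 & 10 & 15,\ 17 & 9
\end{array}
\]
Each line covers all the required values of $s$.
\end{IEEEproof}

\section{Conclusions}
Gluing a hooked packing to a Howell design reduces the two-parameter problem for $T(2,n_1;2,n_2;6)$ to two one-parameter families. Apart from a few small orders, both families come from skew Room frames. This proves the theorem of \cite{WWSG} and also covers the values
\[
n_1\in\{23,27,31,35,39,45,47,53,55,57,59,65,67,165,175,191\}
\]
left undecided there. The class left open in \cite{BB,CKZZ} is therefore fully determined.

\section{Appendix}
To develop a base block modulo $g$, add each element of $\bbZ_g$ to all its labels, keeping primes and fixing $\infty$. The result is a packing provided that no difference is repeated between the same two kinds of points. A base block whose rows and columns are both interchanged by adding $g/2$ has only $g/2$ translates, and each of its differences is counted once.

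\subsection{Small Prism Packings}
The orders $11,15,19,23$ below are needed only for values of $n_1$ that were undecided in \cite{WWSG}.

\begin{lem}\label{smallprism}
Prism packings of orders $6,11,12,15,16,19,23,31$ exist.
\end{lem}

\begin{IEEEproof}
For $n=6,12,16$, label the rows and the columns by $\bbZ_n$, let $A$ be the set of even columns, and develop the following blocks modulo $n$.
\[
\begin{array}{c|l|c}
n & \text{base blocks} & x-z\text{ for open cells }(x,z)\\ \hline
6 & \bl{0,1;0,2} & 2,\ 3\\
12 & \bl{3,4;0,2}\ \bl{9,11;0,4}\ \bl{0,6;0,6} & 8,\ 10\\
16 & \bl{5,10;0,2}\ \bl{2,15;0,4}\ \bl{12,13;0,6}\ \bl{1,9;0,8} & 0,\ 4
\end{array}
\]

For $n=11$, take the rows $0,1,\dots,9,*$ and $A=\{a,\dots,f\}$. Develop
\[
01ad,\quad 18bc,\quad 19ef,\quad 4{*}bf,\quad 47ce
\]
under $(123)(456)(789)(abc)(def)$. On $B$, take a copy with the rows permuted by $(14)(25)(36)$. The open cells lie in the rows $1,\dots,6$, two in each.

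For $n=2m-1$ with $m=8,10,12,16$, label the rows and the columns by $\bbZ_m\cup\bbZ_m'$, and let $A=\bbZ_m$. Develop modulo $m$ the blocks $\bl{P_d;0,d}$ and $\bl{Q_d;0',d'}$ for $1\le d\le m/2$, and the one extra block shown.
\[
\begin{array}{c|cl|l}
m & & \text{pairs of rows for } d=1,2,\dots,m/2 & \text{extra block}\\ \hline
8 & P_d & (5,2')\ (1,7')\ (6,6')\ (0',4') & \bl{0,2;0,3'}\\
  & Q_d & (2,3')\ (1',6')\ (6,0')\ (0,4) & \\ \hline
10 & P_d & (8,4')\ (5,9')\ (4,1')\ (6,6')\ (0',5') & \bl{0,9;0,6'}\\
  & Q_d & (0',2')\ (9,7')\ (1,6')\ (6,8')\ (0,5) & \\ \hline
12 & P_d & (2',4')\ (10,9')\ (3,11')\ (1,6)\ (4,10')\ (0',6') & \bl{5,7;0,10'}\\
  & Q_d & (2,5)\ (7',10')\ (11,3')\ (1',6')\ (3,4')\ (0,6) & \\ \hline
16 & P_d & (6,7')\ (1,14')\ (12,0')\ (7,5')\ (13,8')\ (0,15')\ (11,11')\ (2',10') & \bl{2,14;0,13'}\\
  & Q_d & (7,13')\ (14,8')\ (0,3')\ (9',14')\ (8,4')\ (15,7')\ (11,2')\ (2,10) &
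\end{array}
\]
Each case gives a $(2m,2m)$-packing with no open cell. Only the translates of the extra block meet both $A$ and $B$, and their pairs of columns form a matching. Now delete a row and its blocks.
\end{IEEEproof}

\subsection{Small Hooked Packings}
\begin{lem}\label{smallhook}
There exist an HP$(4,6)$, an HP$(4,10)$, an HP$(6,12)$, a pure HP$(8,8)$ and a pure HP$(8,16)$.
\end{lem}

\begin{IEEEproof}
The entries with three points are the hooks. For $n=4$, let $R=\{1,2,3,4\}$, $C=\{5,6,7,8\}$ and $M=\{15,26,37,48\}$.

\noindent HP$(4,6)$: take
\[
12ae,\ 34be,\ 56ce,\ 78de,\ 37af,\ 15bf,\ 48cf,\ 26df,\ 68ab,\ 13cd;\qquad \infty4a,\ \infty2b,\ \infty7c,\ \infty5d.
\]

\noindent HP$(4,10)$: develop the following under $(123)(567)(abc)(def)(ghi)$, which fixes the last hook:
\[
15aj,\ 23ad,\ 68ah,\ \infty7af,\ 14di,\ 67dg;\qquad \infty1g,\ \infty4j.
\]

\noindent HP$(6,12)$: let $R=\bbZ_6$, $C=\bbZ_6'$ and $M=\{\{x,x'\}:x\in\bbZ_6\}$, with columns $\bbZ_6\cup\bbZ_6'$. Develop
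\[
\bl{0,0';0,0'},\quad\bl{1,2;0,3'},\quad\bl{3,5;0,2'},\quad\bl{2',4';0,1},\quad\bl{4',5';0',2'}
\]
modulo $6$. Add the translates of $\bl{\infty,5';0,4'}$, $\bl{\infty,5;1}$ and $\bl{\infty,2';1'}$ by $0$, $2$ and $4$.

\smallskip
\noindent HP$(8,8)$: let $R=\bbZ_8$ and $C=\bbZ_8'$, with columns $\bbZ_8$ and any $M$. Develop modulo $8$
\[
\bl{2,7;0,1},\quad\bl{1',6';0,2},\quad\bl{3',5';0,3},\quad\bl{0,4;0,4};\qquad\bl{\infty,3;0}.
\]

\noindent HP$(8,16)$: transpose the prism packing of order $16$ above. Let $R$ and $C$ be the even and the odd rows, with any $M$. Add the blocks $\bl{\infty,x;x,x+4}$ for $x=1,3,9,11$, and the hooks $\bl{\infty,x;x}$ for even $x$.

\smallskip
The numbers of blocks are $10$, $18$, $33$, $28$ and $60$, as the definition requires.
\end{IEEEproof}

\end{document}
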